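# Loss and persistence of anyonic memory following general interaction quenches in a one-dimensional anyonic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interaction quenches in the anyonic Lieb-Liniger model. Piroli and Calabrese found that after the quench from non-interacting to hard-core anyons the momentum distribution becomes symmetric and independent of the anyonic parameter. They asked whether other quenches behave in the same way. For hard-core final interactions, we prove that a generalized Gibbs ensemble has a symmetric momentum distribution, at even one fractional value of the anyonic parameter, if and only if its fermionic occupation is Lorentzian. For finite final interactions, we prove a lower bound on the asymmetry that holds for every eigenstate. Within the standard description of steady states, it follows that the quench from zero to infinite coupling is the only repulsive ground-state quench that erases the anyonic memory. For that quench we obtain the leading, $t^{-3}$, correction to the one-body density matrix in closed form, with a uniform error bound. The memory turns out to be lost only up to distances of order $\ln t$.

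## I. Introduction

Cold atoms have made the unitary evolution of isolated many-body systems a laboratory subject, and they have recently done the same for fractional statistics in one dimension. Anyonic behavior has been observed in optical lattices [1] and in a continuous gas [2], where its signature is an asymmetric momentum distribution. It is natural to ask what becomes of this signature far from equilibrium.

The standard theoretical setting is the anyonic Lieb-Liniger model [3,4], whose hard-core limit maps to free fermions [5,6]. The relation between the asymmetry and the two-body contact was worked out in Ref. [7]. Out of equilibrium, the asymmetry fades during a free expansion [8], and the dynamics of confined hard-core anyons was studied in Refs. [9,10].

Piroli and Calabrese [11] found a homogeneous protocol in which the asymmetry also disappears. Building on bosonic results [12,13], they expressed the one-body density matrix after the quench from non-interacting to hard-core anyons through Fredholm determinants. They showed that it tends to $De^{-2D|r|}$ for every anyonic parameter, where $D$ is the density. They left open whether this *loss of anyonic memory* occurs in more general interaction quenches.

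To our knowledge this question has not been answered. Steady states are known for several related bosonic quenches [14–16], but those works do not treat anyonic correlations. The speed of the process is not known either. For bosons, the numerical evaluation in Ref. [13] suggested a $t^{-7/6}$ approach to the steady state.

In this work we address both issues. We find a necessary and sufficient condition for the loss of memory in a hard-core steady state, and we show that the loss is impossible at finite coupling. This settles the question for all ground-state quenches to repulsive interactions. It also excludes thermal states of non-interacting anyons, and it yields a new family of initial states that do lose their memory. We then compute the late-time behavior in the quench of Ref. [11]. The deviation from the steady state decays as $t^{-3}$, but relative to the stationary value it grows exponentially with the distance.

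Sections II and III introduce the model and the protocols. Our results are presented in Sec. IV for the steady state and in Sec. V for the time evolution. Section VI contains the proof of the main criterion, and Sec. VII the conclusions. The remaining derivations are in two appendices.

## II. The anyonic Lieb-Liniger model

### A. The Hamiltonian and the fields

We consider $N=DL$ particles on a ring of length $L$, with

$$
H=\int_0^L dx\,\big[\partial_x\phi_\kappa^\dagger\,\partial_x\phi_\kappa+c\,\phi_\kappa^\dagger\phi_\kappa^\dagger\phi_\kappa\phi_\kappa\big],
\qquad
\phi_\kappa(x)\phi_\kappa(y)=e^{i\pi\kappa\,{\rm sgn}(x-y)}\phi_\kappa(y)\phi_\kappa(x).
\tag{1}
$$

Unless stated otherwise, $0<\kappa<1$. Our observables are the one-body density matrix and the momentum distribution,

$$
\rho^\kappa(r)=\langle\phi_\kappa^\dagger(r)\phi_\kappa(0)\rangle,\qquad n^\kappa(q)=\int dr\,e^{iqr}\rho^\kappa(r).
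\tag{2}
$$

Since $\rho^\kappa(-r)=\rho^\kappa(r)^*$, we take $r\ge0$. The function $n^\kappa$ is symmetric if and only if $\rho^\kappa$ is real.

An anyonic wave function is a periodic bosonic one multiplied by $\exp[-\frac{i\pi\kappa}{2}\sum_{j<k}{\rm sgn}(x_j-x_k)]$ and by a boost of order $1/L$ [4,11]. The boost drops out in the thermodynamic limit. The bosonic wave function evolves with the Lieb-Liniger Hamiltonian at coupling $c'=c/\cos(\pi\kappa/2)$. Let $\psi$ be the Bose field and $N_r$ the number of particles in $(0,r)$. Then

$$
\rho^\kappa(r)=G_{e^{i\pi\kappa}}(r),\qquad G_z(r)=\langle\psi^\dagger(r)\,z^{N_r}\,\psi(0)\rangle .
\tag{3}
$$

We also need the local pair correlation $g_2=\langle\psi^\dagger\psi^\dagger\psi\psi\rangle/D^2$ and the dimensionless coupling $\gamma=c'/D$.

### B. The Bethe ansatz solution

For $c'>0$ the bosonic eigenstates have energy $E=\sum_j\lambda_j^2$. The real rapidities $\lambda_j$ satisfy [17,18]

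$$
L\lambda_j+\sum_{k=1}^N2\arctan\frac{\lambda_j-\lambda_k}{c'}=2\pi I_j .
\tag{4}
$$

The $I_j$ are distinct integers for odd $N$ and distinct half-odd integers for even $N$. These states form a complete orthogonal set [19].

## III. The quench protocol

### A. The initial states

We allow any initial state whose bosonic form is invariant under translations and reflections. The main examples are the equilibrium states at a coupling $c_0\in[0,\infty]$. At $t=0$ the coupling is set to $c\in(0,\infty]$.

We call a state *regular* if its kinetic energy density is finite and its two-body density matrix is continuous. In first quantization, $z^{N_r}$ is the product of the factors $1+(z-1)\mathbf 1_{(0,r)}(x_k)$. Differentiating Eq. (3) therefore gives

$$
G_z'(r)=\langle\partial\psi^\dagger(r)\,z^{N_r}\psi(0)\rangle+(z-1)\langle\psi^\dagger(r)^2\,z^{N_r}\,\psi(r)\psi(0)\rangle .
\tag{5}
$$

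In a regular state both terms are continuous for $r\ge0$ and $|z|=1$. Indeed, if $|\Omega\rangle$ is a purification of the state, the vectors $\partial\psi(x)|\Omega\rangle$ and $\psi(x)\psi(y)|\Omega\rangle$ are continuous in their arguments, and the unitary $z^{N_r}$ is strongly continuous. The first term vanishes at $r=0$ by reflection symmetry, so

$$
G_z'(0^+)=(z-1)D^2g_2 .
\tag{6}
$$

We adopt the standard description of steady states:

- **(P1)** For $c=\infty$, the steady state is the Gaussian generalized Gibbs ensemble (GGE) fixed by the conserved fermionic occupation numbers [11,15,20].
- **(P2)** For finite $c$, the steady state is the thermodynamic limit of the time-averaged state. It is regular, and its $g_2$ is the limit of the finite-size values. Equilibrium states at finite coupling are also regular.

We do not prove these premises. Results 1–3 below do not depend on them. They enter only when Results 1 and 2 are translated into statements about the steady state of a quench.

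### B. The hard-core Hamiltonian and the anyon-fermion mapping

For $c=\infty$ the Jordan-Wigner fermions $\Psi$ are free. Their two-point function is conserved and equals $G_{-1}$ in the initial state:

$$
C(r)=\langle\Psi^\dagger(r)\Psi(0)\rangle=G_{-1}(r)\big|_{t=0}=\int\frac{dk}{2\pi}\,\vartheta(k)\,e^{-ikr},\qquad 0\le\vartheta\le1 .
\tag{7}
$$

By reflection symmetry, $C$ is real and even.

Set $\zeta=1+e^{i\pi\kappa}$, and let $K$ be the operator on $L^2(0,r)$ with kernel $C(s-s')$. In the GGE, Wick's theorem gives the anyonic Lenard formula [6],

$$
\rho^\kappa(r)=\sum_{m\ge0}\frac{(-\zeta)^m}{m!}\int_{[0,r]^m}\!d^my\,
\det\begin{pmatrix}C(r)&C(r-y_j)\\ C(y_i)&C(y_i-y_j)\end{pmatrix}
=\tau(r)\,\mathcal R(r,0).
\tag{8}
$$

Here $\tau={\rm Det}(1-\zeta K)$ and $\mathcal R=K(1-\zeta K)^{-1}$. Because $K$ is self-adjoint,

$$
\|(1-\zeta K)^{-1}\|\le \frac{|\zeta|}{{\rm Im}\,\zeta}=\frac1{\sin(\pi\kappa/2)} .
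\tag{9}
$$

Suppose that $C(r)=De^{-a|r|}$. Then every term of Eq. (8) with $m\ge1$ vanishes, because the columns labelled by $0$ and by $\min_j y_j$ are proportional. This is the cancellation used in Ref. [11], and it gives

$$
C(r)=De^{-a|r|}\quad\Longrightarrow\quad\rho^\kappa(r)=C(r)\ \text{ for all }\kappa .
\tag{10}
$$

## IV. The steady state

### A. Hard-core interactions

Our main result is that Eq. (10) is the only way for the asymmetry to vanish.

**Result 1.** *Let $0\le\vartheta\le1$ be even and integrable, with $D=C(0)>0$. Suppose that $C$ is differentiable on $[0,\infty)$, one-sidedly at $0$. Fix $\kappa\in(0,1)$. In the GGE (8) the following are equivalent:*

1. *$n^\kappa(q)=n^\kappa(-q)$ for all $q$;*
2. *the momentum distribution is the same for all values of the anyonic parameter;*
3. *$\vartheta(k)=2aD/(k^2+a^2)$ for some $a\ge2D$.*

The implication $3\Rightarrow2$ is Eq. (10). The implication $2\Rightarrow1$ follows by comparison with $\kappa=1$, where $n^1=\vartheta$ is even. The substantial step is $1\Rightarrow3$, which we prove in Sec. VI.

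It matters that a single value of $\kappa$ suffices. At fixed $c_0$ the initial bosonic state depends on $\kappa$ through $c_0'$, so one cannot argue by expanding Eq. (8) in powers of $\zeta$.

For a regular initial state, Eq. (5) supplies the required differentiability. Equation (6) with $z=-1$ then fixes the width to be $a=2Dg_2(0)$, where $g_2(0)$ is the pair correlation before the quench. The Pauli bound $a\ge2D$ thus gives a simple necessary condition:

$$
\text{loss of memory}\quad\Longrightarrow\quad g_2(0)\ge1 .
\tag{11}
$$

A regular initial state with antibunching always retains its anyonic memory.

### B. Finite interactions

At finite coupling, Eq. (6) shows that the asymmetry is visible at short distances:

$$
{\rm Im}\,\partial_r\rho^\kappa(0^+)=D^2g_2\sin(\pi\kappa).
\tag{12}
$$

This is a real-space form of the contact relation of Ref. [7]. To use it for an arbitrary quench, one must rule out steady states with $g_2=0$. In Appendix A we prove the following bound.

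**Result 2.** *For $0<\gamma<\infty$, every $N$-particle eigenstate satisfies*

$$
g_2\ge\Big(1-\frac1{N^2}\Big)g_*(\gamma),\qquad
g_*(\gamma)=\frac{4\pi^2\gamma}{3(\gamma+2)\,[(\gamma+2)^2+4\pi^2]} ,
\tag{13}
$$

*with $g_2$ averaged over the ring. The same bound holds for the time average of $g_2$ from any $N$-particle state of finite energy.*

The bound is sharp at strong coupling, where the ground state has $g_2\simeq4\pi^2/(3\gamma^2)$ [21]. With (P2), it implies that the slope (12) is at least $D^2g_*(\gamma)\sin(\pi\kappa)$ in the steady state, whatever the initial state.

### C. Classification of the quenches

Combining the two results answers the question of Ref. [11].

**Classification.** *Assume (P1) and (P2), and fix $\kappa\in(0,1)$. After the quench from the ground state at $c_0\in[0,\infty]$ to $c\in(0,\infty]$, the stationary momentum distribution is symmetric if and only if $c_0=0$ and $c=\infty$.*

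Finite $c$ is excluded by Result 2, so let $c=\infty$. There are three cases.

- For $c_0=\infty$ the occupation is a Fermi sea, which Result 1 excludes.
- For $0<c_0<\infty$, write the ground-state energy density as $D^3e(\gamma_0)$. The function $e$ is concave, with $e(0)=0$ and $e(\gamma_0)<\gamma_0$ [17]. Hence $g_2(0)=e'(\gamma_0)\le e(\gamma_0)/\gamma_0<1$, which violates Eq. (11).
- For $c_0=0$ one has $C=De^{-2D|r|}$, and the memory is lost [11].

The bosonic distribution $n^0$ is always symmetric. So in every other quench $n^\kappa\ne n^0$, and the dependence on the anyonic parameter survives.

Result 1 also decides two families of mixed initial states quenched to $c=\infty$.

The first is the non-interacting gas at any temperature $T>0$, an extension suggested in Ref. [11]. The state is Gaussian in $\psi$, with $\langle\psi^\dagger(r)\psi(0)\rangle=D-e_{\rm kin}r^2/2+O(r^4)$. Writing $(-1)^{N_r}={:}e^{-2N_r}{:}$ and using the bosonic Wick theorem, we find

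$$
C(r)=D-4D^2r+\Big(12D^3-\frac{e_{\rm kin}}2\Big)r^2+\Big(\frac53De_{\rm kin}-32D^4\Big)r^3+O(r^4).
\tag{14}
$$

Agreement with $De^{-4Dr}$ requires $e_{\rm kin}=8D^3$ at second order and $e_{\rm kin}=64D^3/5$ at third order. These conditions are incompatible, so the memory survives at every $T>0$.

The second is a quasi-condensate, modelled as a mixture of coherent states $\sqrt D\,e^{i\theta(x)}$. Here $\theta$ is a Brownian phase with $\overline{e^{i[\theta(0)-\theta(r)]}}=e^{-|r|/\ell}$. Then $C(r)=De^{-(2D+1/\ell)|r|}$, and the memory is lost for every coherence length $\ell$. Together with the condensate, these states realize all the widths allowed by Result 1.

## V. The post-quench time evolution

We now ask how quickly the memory is lost in the quench from $c_0=0$ to $c=\infty$. We set $D=1$; the density is restored by $\rho\to\rho/D$, $r\to Dr$ and $t\to D^2t$. Define

$$
\sigma=\sin\frac{\pi\kappa}2-i\cos\frac{\pi\kappa}2,\qquad w=\sigma^2=1-\zeta,\qquad b=1+r,
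\tag{15}
$$

$$
\alpha=\cosh\sigma r+\sigma\sinh\sigma r,\qquad \beta=\cosh\sigma r+\sigma^{-1}\sinh\sigma r .
\tag{16}
$$

In Appendix B we derive the following expansion from the determinant formula of Ref. [11].

**Result 3.** *Fix $\kappa\in(0,1)$. As $t\to\infty$, uniformly for $0\le r\le\sqrt t$,*

$$
\rho^\kappa(r,t)=e^{-2r}+\frac{X_\kappa(r)}{512\pi t^3}+O\!\Big(\frac{b^6}{t^4}\,e^{-2r[1-\sin(\pi\kappa/2)]}\Big),
\tag{17}
$$

*where*

$$
X_\kappa(r)=\frac{\zeta\,e^{-2r}}{12w^3}\Big\{[w(2b^3+1)+6b]\,\alpha\beta-6b^2\alpha^2-3\beta^2+\zeta b\,[w(b^3-1)+3b]\Big\}.
\tag{18}
$$

*At fixed $r$ the expansion also holds for $\kappa=0$, with error $O(t^{-4})$.*

At short distances $X_\kappa\simeq\zeta r^3/6$. The amplitude vanishes at $\kappa=1$, where there is no dynamics. For bosons, Eq. (17) shows that the asymptotic exponent is $3$, rather than the numerical estimate $7/6$ of Ref. [13]. It coincides with the exponent known for density correlations [12,13,22].

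The effect of the anyonic statistics is clearest at large distances. For $r\to\infty$,

$$
X_\kappa(r)\simeq\frac{\zeta(1+\sigma)^2}{24\,\sigma^5}\,r^3\,e^{-2(1-\sigma)r}.
\tag{19}
$$

Since ${\rm Re}\,\sigma>0$, this decays more slowly than the stationary term. The error in Eq. (17) is negligible compared with it for $1\ll r\ll t^{1/3}$. Setting $r=v\ln t$, we therefore obtain

$$
\lim_{t\to\infty}\Big|\frac{\rho^\kappa(v\ln t,t)}{e^{-2v\ln t}}-1\Big|=
\begin{cases}0,& v<v_\kappa,\\ \infty,& v>v_\kappa,\end{cases}
\qquad v_\kappa=\frac{3}{2\sin(\pi\kappa/2)} .
\tag{20}
$$

In relative terms, the steady state is established only inside a logarithmic cone. In the window $\ln t\ll r\ll t^{1/3}$ the density matrix is dominated by Eq. (19). It then decays with rate $2[1-\sin(\pi\kappa/2)]$ and oscillates with wave number $2\cos(\pi\kappa/2)$, and both scales reveal the anyonic parameter. Relaxation times that grow exponentially with the distance were noticed earlier for transverse correlations in the Ising chain [23].

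## VI. The symmetry of the stationary one-body density matrix

This section proves the implication $1\Rightarrow3$ of Result 1. We compare $C$ with an exponential and show that there is no first point at which the two separate.

Assume that $\rho^\kappa$ is real. Let $a=-C'(0^+)/D$, which is non-negative because $|C|\le D$. Define

$$
C_0(r)=De^{-a|r|},\qquad h=C-C_0 .
$$

Quantities built from $C_0$ carry the subscript $0$.

Suppose that $h$ is not identically zero, and let $r_0\ge0$ be the largest number such that $h=0$ on $[0,r_0]$. Then $h(r_0+x)=o(x)$ as $x\to0^+$. For $r_0>0$ this follows from differentiability, and for $r_0=0$ from the choice of $a$. From now on $r=r_0+x$ with $x>0$ small, and $\omega=\max_{[r_0,r]}|h|=O(x)$.

### A. Variation of the Lenard formula

The kernel $\delta K(s,s')=h(s-s')$ on $[0,r]^2$ is bounded by $\omega$ and vanishes on the diagonal. It is supported on the set $|s-s'|\ge r_0$, which has area $x^2$.

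By Eq. (9), the kernels $\mathcal R$ and $\mathcal R_0$ are bounded uniformly in $x$. The kernel $\mathcal R_0$ is also Lipschitz, because $\mathcal R_0=K_0+\zeta K_0\mathcal R_0=K_0+\zeta\mathcal R_0K_0$.

We first compare the determinants:

$$
\frac{\tau}{\tau_0}={\rm Det}\big[1-\zeta(1+\zeta\mathcal R_0)\,\delta K\big]=1+O(x^2\omega).
\tag{21}
$$

To see this, expand the logarithm in traces. The first trace is $-\zeta^2\,{\rm tr}(\mathcal R_0\,\delta K)=O(x^2\omega)$. The others are controlled by the squared Hilbert-Schmidt norm of $\delta K$, which is at most $x^2\omega^2$.

Next we use the resolvent identity $\mathcal R-\mathcal R_0=(1+\zeta\mathcal R_0)\,\delta K\,(1+\zeta\mathcal R)$. It shows that $\mathcal R-\mathcal R_0=O(\omega)$ pointwise. At the corner $(r,0)$ it gives

$$
\mathcal R(r,0)-\mathcal R_0(r,0)=h(r)+\zeta\int_{r_0}^r ds\,h(s)\big[\mathcal R_0(r,s)+\mathcal R(r-s,0)\big]+O(x^2\omega).
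\tag{22}
$$

Up to $O(x)$, the two terms in the bracket equal $\mathcal R_0(r,r)$ and $\mathcal R_0(0,0)$. These two values coincide by reflection symmetry. They are given by the standard identity

$$
\zeta\,\mathcal R_0(r,r)=-\tau_0'(r)/\tau_0(r).
\tag{23}
$$

Inserting Eqs. (21)–(23) into Eq. (8), and using $\tau_0\mathcal R_0(r,0)=C_0(r)$, we obtain

$$
\rho^\kappa(r)-C_0(r)=\tau_0(r)h(r)-2\tau_0'(r)\int_{r_0}^rh+O(x^2\omega).
\tag{24}
$$

The left-hand side and $h$ are real. With the smooth function $y={\rm Im}\,\tau_0$, the imaginary part of Eq. (24) reads

$$
y(r)\,h(r)-2y'(r)\int_{r_0}^rh=O(x^2\omega).
\tag{25}
$$

### B. The zeros of $y$ are simple

The function $\tau_0$ never vanishes, by Eq. (9). For $r>0$, let $\nu_i\ge0$ and $\varphi_i$ be the eigenvalues and real orthonormal eigenfunctions of $K_0$. Mercer's theorem and Eq. (23) give

$$
{\rm Im}\,\frac{\tau_0'}{\tau_0}=-\sin(\pi\kappa)\sum_i\frac{\nu_i\,\varphi_i(r)^2}{|1-\zeta\nu_i|^2}<0 .
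\tag{26}
$$

The inequality is strict because $\sum_i\nu_i\varphi_i(r)^2=D$. At $r=0$ the left-hand side equals $-D\sin(\pi\kappa)$. Hence $y'\neq0$ wherever $y=0$.

### C. Uniqueness

If $y(r_0)\ne0$, Eq. (25) gives $h(r)=O(x\omega)$. Taking the maximum over $[r_0,r]$ yields $\omega=O(x\omega)$, so $\omega=0$ for small $x$.

If $y(r_0)=0$, which includes the case $r_0=0$, we expand $y$ and $y'$ and divide by $y'(r_0)$. Writing $J(x)=\int_{r_0}^{r_0+x}h$, we find

$$
xJ'(x)-2J(x)=O(x^2\omega).
\tag{27}
$$

Let $M(x)=\sup_{0<s\le x}|h(r_0+s)|/s$. This is finite and non-decreasing, and $\omega\le xM$. Equation (27) then says that $(J/x^2)'=O(M)$.

Since $h(r_0+x)=o(x)$, the ratio $J/x^2$ tends to zero as $x\to0$. Integration gives $J/x^2=O(xM)$. Substituting this back into Eq. (27) gives $h(r_0+x)/x=O(xM)$. Thus $M=O(xM)$, and $M=0$ for small $x$.

In both cases $h$ vanishes beyond $r_0$, which is a contradiction. Therefore $C=De^{-a|r|}$ everywhere. Since $C$ is the Fourier transform of an integrable function, $a>0$ and $\vartheta=2aD/(k^2+a^2)$. Finally, $\vartheta\le1$ requires $a\ge2D$. This completes the proof.

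## VII. Conclusions

We have characterized the loss of anyonic memory in the repulsive anyonic Lieb-Liniger model. In a hard-core GGE it occurs exactly when the fermionic occupation is Lorentzian. At finite coupling it is prevented by a lower bound on the pair correlation that holds throughout the spectrum. Under the standard premises (P1) and (P2), the quench of Ref. [11] is therefore the only ground-state quench in which it occurs. Even there the steady state is approached as $t^{-3}$, and only within a distance of order $\ln t$.

Three problems remain open. We have not obtained the full time evolution at finite coupling. Attractive interactions are not covered, because the proof of Result 2 uses real rapidities. Finally, for interacting thermal initial states with $g_2(0)\ge1$ quenched to $c=\infty$, Result 1 reduces the question to whether $C$ is a pure exponential. We expect that it is not, but we have not proved this.

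## Appendix A: Lower bound on the local pair correlation

Write $\lambda_{jk}=\lambda_j-\lambda_k$, and define the symmetric matrix $\Delta$ by

$$
v^T\Delta v=\sum_{j<k}\frac{2c'}{c'^2+\lambda_{jk}^2}\,(v_j-v_k)^2 .
\tag{A1}
$$

Since $\sum_{j<k}(v_j-v_k)^2\le N|v|^2$, we have $0\le\Delta\le2N/c'$.

Differentiating Eq. (4) gives $(L+\Delta)\,\partial_{c'}\lambda=\Delta\lambda/c'$. We now apply the Hellmann-Feynman theorem, as in Refs. [21,24]:

$$
\frac{N^2}{L}\,g_2=\partial_{c'}E=\frac2{c'}\,\lambda^T\Delta(L+\Delta)^{-1}\lambda\ \ge\ \frac{2\,\lambda^T\Delta\lambda}{c'L+2N}.
\tag{A2}
$$

Equivalently,

$$
g_2\ge\frac{2\gamma}{\gamma+2}\,\frac1{N^2}\sum_{j,k=1}^N\frac{\lambda_{jk}^2}{c'^2+\lambda_{jk}^2}.
\tag{A3}
$$

Order the $I_j$ increasingly and subtract two of the equations (4). The derivative of $2\arctan(\lambda/c')$ is at most $2/c'$, which gives the known spacing estimate [18]

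$$
\frac{|\lambda_{jk}|}{c'}\ge\mu\,\frac{|j-k|}N,\qquad\mu=\frac{2\pi}{\gamma+2}.
\tag{A4}
$$

Each term of the sum in Eq. (A3) is thus at least $\mu^2(j-k)^2/[N^2(1+\mu^2)]$. Using $\sum_{j,k}(j-k)^2=N^2(N^2-1)/6$, we obtain Eq. (13) for Bethe states.

It remains to treat degenerate levels. For distinct Bethe states, differentiating the eigenvalue equation gives

$$
\langle\lambda'|\partial_{c'}H|\lambda\rangle=(E_\lambda-E_{\lambda'})\langle\lambda'|\partial_{c'}\lambda\rangle .
$$

Hence $\partial_{c'}H$ is diagonal in the Bethe basis within each energy level, and the bound holds for every eigenstate.

The form $\partial_{c'}H$ is bounded by $H/c'$. For a state of finite energy, its time average can therefore be computed level by level, and it is a convex combination of the values in Bethe states. This proves Result 2.

## Appendix B: Long-time expansion of the one-body density matrix

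### 1. Real-space representation

For $D=1$ and $r>0$, the formula of Ref. [11] is $\rho^\kappa(r,t)=\mathcal D_1-\mathcal D_0$, where $\mathcal D_\eta$ is the Fredholm Pfaffian with

$$
\mathcal D_\eta^2={\rm Det}\begin{pmatrix}1+\mathcal B_\eta\rho_0&\mathcal B_\eta^{+-}\varphi_+\\ \mathcal B_\eta^{+-}\varphi_-&1+\mathcal B_\eta\rho_0\end{pmatrix}.
\tag{B1}
$$

The operators act on $L^2(\mathbb R)$. Their ingredients are $\mathcal B_\eta^{+-}(\lambda,\mu)=\mathcal B_\eta(\lambda,-\mu)$ and

$$
\mathcal B_\eta(\lambda,\mu)=-\zeta\,\frac{2\sin[r(\lambda-\mu)/2]}{\lambda-\mu}+\eta\,e^{-ir(\lambda+\mu)/2},
$$

$$
\rho_0(\lambda)=\frac{2}{\pi(\lambda^2+4)},\qquad\varphi_\pm(\lambda)=\frac{\lambda\,e^{\mp2it\lambda^2}}{\pi(\lambda^2+4)} .
$$

We work on the interval $[-r/2,r/2]$, and denote by $\delta_\pm$ the point masses at its ends. Then

$$
\mathcal B_\eta(\lambda,\mu)=\iint ds\,ds'\,e^{-i\lambda s}\,W_\eta(s,s')\,e^{i\mu s'},\qquad W_\eta=-\zeta+\eta\,\delta_+\otimes\delta_- .
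$$

The Fourier transform of $\rho_0$ is $e^{-2|u|}$. Those of $\varphi_+$ and $\varphi_-$ are $iF_t$ and $i\bar F_t$, where

$$
F_t(u)=\int dv\,\frac{e^{i(u-v)^2/8t}}{\sqrt{8\pi it}}\,{\rm sgn}(v)\,e^{-2|v|}.
\tag{B2}
$$

We use ${\rm Det}(1+AB)={\rm Det}(1+BA)$, reflect $s\to-s$ in the second component, and remove the constant phases by a diagonal conjugation. This gives

$$
\mathcal D_\eta^2={\rm Det}\left[1+\begin{pmatrix}0&W_\eta\\-W_\eta^T&0\end{pmatrix}\begin{pmatrix}-\bar F&-K\\K&F\end{pmatrix}\right].
\tag{B3}
$$

Here $K(s,s')=e^{-2|s-s'|}$ and $F(s,s')=F_t(s-s')$, and the bar denotes complex conjugation of the kernel.

Both block matrices are antisymmetric, and $\eta$ enters through an antisymmetric perturbation of rank two. The Pfaffian is therefore affine in $\eta$, so $\rho^\kappa=\partial_\eta\mathcal D_\eta|_{\eta=0}$.

By Eq. (10), ${\rm Det}(1+W_\eta K)=\tau+\eta e^{-2r}$. Taking a Schur complement in Eq. (B3), we arrive at

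$$
\rho^\kappa=\partial_\eta\Big[(\tau+\eta e^{-2r})\,\mathcal P_\eta\Big]_{\eta=0},\qquad
\mathcal P_\eta={\rm Det}\big(1-V_\eta FV_\eta^T\bar F\big)^{1/2}.
\tag{B4}
$$

The operator $V_\eta=(1+W_\eta K)^{-1}W_\eta$ has the expansion

$$
V_\eta=-\zeta(1-\zeta K)^{-1}+\eta\,\nu_+\otimes\nu_-+O(\eta^2),\qquad \nu_\pm=(1-\zeta K)^{-1}\delta_\pm .
\tag{B5}
$$

### 2. The leading term

Since the source in Eq. (B2) is odd,

$$
F_t(u)=\frac{-i\,e^{iu^2/8t}}{\sqrt{8\pi it}}\int dv\,e^{iv^2/8t}\,\sin\frac{uv}{4t}\,{\rm sgn}(v)\,e^{-2|v|}.
$$

For $t\ge1$ it follows that

$$
|F_t(u)|\le|\epsilon_tu|,\qquad F_t(u)=\epsilon_tu+O\big((1+|u|)^3t^{-5/2}\big),\qquad\epsilon_t=\frac{-i}{8t\sqrt{8\pi it}} .
\tag{B6}
$$

In particular, $|\epsilon_t|^2=1/(512\pi t^3)$.

We first replace $F$ by the rank-two kernel $\epsilon_t(s-s')$, whose range is spanned by $f_e=1$ and $f_o=s$. Then $\mathcal P_\eta=1+|\epsilon_t|^2\det(f_i^TV_\eta f_j)$ exactly, where the determinant is $2\times2$.

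Let $u_i=(1-\zeta K)^{-1}f_i$ and $M_i=\int f_iu_i$. By parity, Eq. (B4) becomes $e^{-2r}+|\epsilon_t|^2X_\kappa$, with

$$
X_\kappa=\zeta^2M_eM_o\,e^{-2r}-\zeta\tau\big[M_o\,u_e(r/2)^2-M_e\,u_o(r/2)^2\big].
\tag{B7}
$$

The function $g=Kf$ is characterized by $g''=4(g-f)$, with $g'=\mp2g$ at $s=\pm r/2$. Solving this boundary problem gives

$$
u_e=\frac1w\Big(1-\frac{\zeta\cosh2\sigma s}{\alpha}\Big),\qquad
u_o=\frac1w\Big(s-\frac{\zeta b\sinh2\sigma s}{2\sigma\beta}\Big).
\tag{B8}
$$

Evaluating at the endpoint and integrating,

$$
u_e(r/2)=\frac\beta\alpha,\qquad u_o(r/2)=\frac{b\alpha-\beta}{2w\beta},
$$

$$
M_e=\frac{b\alpha-\beta}{w\alpha},\qquad M_o=\frac{w(b^3-1)+3b}{12w^2}-\frac{b^2\alpha}{4w^2\beta}.
\tag{B9}
$$

In the same way, $g(s)=\mathcal R(s,-r/2)$ solves $g''=4wg$, with $g'=-2g$ at the right end and $g'=2g-4$ at the left end. Hence $g(r/2)=1/(\alpha\beta)$, and Eq. (10) gives

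$$
\tau=e^{-2r}\alpha\beta .
\tag{B10}
$$

This determinant is known; see, for example, Ref. [16].

Using $\alpha^2-w\beta^2=\zeta$, Eq. (B7) reduces to

$$
e^{2r}X_\kappa=\frac\zeta w(\zeta b-\alpha\beta)M_o+\frac{\zeta(b\alpha-\beta)^3}{4w^3\beta}.
\tag{B11}
$$

The same identity removes the terms proportional to $1/\beta$, leaving Eq. (18).

### 3. The remainder

All constants in this subsection depend only on $\kappa$. By Eq. (9), $V_0$ is bounded uniformly in $r$. The measures $\nu_\pm=\delta_\pm+\zeta(1-\zeta K)^{-1}K\delta_\pm$ have total variation $O(\sqrt b)$, because $\|K\delta_\pm\|_2\le1/2$.

For any kernel $F$ with $\sup|F|\le f$, it follows that the Hilbert-Schmidt norm of $F$ and the $L^2$ norms of $F\nu_\pm$ are all $O(bf)$. Now write

$$
\ln\mathcal P_\eta=-\sum_{m\ge1}\frac1{2m}\,{\rm tr}\big(V_\eta FV_\eta^T\bar F\big)^m .
\tag{B12}
$$

At $\eta=0$ the $m$-th trace is bounded by $({\rm const}\cdot bf)^{2m}$. Its $\eta$-derivative obeys the same bound with an extra factor $2m$. This is because the inserted operator $\nu_+\otimes\nu_-$, or its transpose, always stands between an $F$ and an $\bar F$.

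Suppose that $bf$ is small, and compare two kernels that are bounded by $f$ and differ by at most $f'$. By multilinearity, their values of $\mathcal P_0$ and of $\partial_\eta\mathcal P_\eta|_{0}$ differ by $O(b^2ff')$.

We apply this to $F_t(s-s')$ and $\epsilon_t(s-s')$. By Eq. (B6), $f=O(bt^{-3/2})$ and $f'=O(b^3t^{-5/2})$. For $r\le\sqrt t$ and large $t$ the product $bf$ is small, so the difference is $O(b^6t^{-4})$.

In Eq. (B4) this error is multiplied by $e^{-2r}$ or by $\tau$. By Eq. (B10), both are $O(e^{-2r(1-{\rm Re}\,\sigma)})$. This proves Eq. (17).

Finally, fix $r$. The Pfaffians for both kernels are entire functions of $\zeta$. The estimate above holds uniformly on any circle in the $\zeta$ plane that avoids the inverse eigenvalues of $K$. By the maximum principle it extends to the interior of the circle, and in particular to the bosonic point $\zeta=2$.
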